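\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{corollarya}{Corollary A}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\kk}{\mathfrak k}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bO}{\mathrm O}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
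\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\bc}{bc}

\begin{document}
\title[The $\mu$-invariant over general $\Z_p$-extensions]{The $\mu$-invariant of abelian varieties over general $\Z_p$-extensions of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Greenberg's $\mu=0$ conjecture for an ordinary abelian variety $A$ of any dimension over a global function field of characteristic $p$. Once the constant field $\F_q$ is large enough, the varieties of least Faltings height in the isogeny class of $A$ have $\mu=0$ along a general $\Z_p$-extension unramified outside a prescribed non-empty set of ordinary places, and $\mu(A)=(h(A)-h_{\min}(A))\log_pq$. No condition on $q$ is needed if the Galois module of $p$-torsion points is multiplicity free. Applied to Weil restrictions, this gives the exact change of the $\mu$-invariant under finite separable extensions. For elliptic curves we express the change by local terms, and in degree $p$ we show that the lower bound of Tan, Trihan and Tsoi is attained.
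\end{abstract}
\maketitle

\section{Introduction}\label{s:int}
Let $K$ be a global function field with constant field $\F_q$, $q=p^f$, and let $A/K$ be an ordinary abelian variety of dimension $g$. Fix a non-empty finite set $S$ of places at which the reduction of $A$ is ordinary, that is, good ordinary or multiplicative. If $L/K$ is a $\Z_p^d$-extension unramified outside $S$, then $X_L:=\Sel_{p^\infty}(A/L)^\vee$ is a finitely generated Iwasawa module. Its $\mu$-invariant is written $\mu_{L/K}$ or $\mu_{L/K}(A)$, and is taken to be $\infty$ when $X_L$ is not torsion.

In \cite{ttt}, Tan, Trihan and Tsoi compare $\mu_{L/K}$ with $\mu_{L'/K'}$, where $K'/K$ is cyclic of degree $p$ and $L'=K'L$. They obtain inequalities, and they point out that no description of $\mu_{L/K}$ is available when $L/K$ is ramified. The purpose of this article is to give such a description for a general $L$, and to deduce from it the exact change of the $\mu$-invariant.

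\subsection{The $\mu$-invariants}\label{su:mu}
The $\mu$-invariant varies within an isogeny class \cite{sch87}. For elliptic curves over $\Q$ and the cyclotomic $\Z_p$-extension, Greenberg conjectures that this is its only source: some member of the class should have $\mu=0$ \cite[Conjecture 1.11]{gre99}. The work of Stevens \cite{ste89} points to the member of least Faltings height. The recent preprint \cite{gc26} proves the conjecture, for each curve, at all but finitely many primes.

Over function fields, most is known about the constant $\Z_p$-extension $K_p^{(\infty)}$. There, $\mu/f$ is the dimension of a group scheme representing the Tate-Shafarevich group, and for $p>3$ it vanishes on a dense open set of elliptic curves of given large height \cite{lst21}. Its change under isogeny is computed in \cite{grs}. However, the analogue of Greenberg's conjecture is false for $K_p^{(\infty)}$ (see \S\ref{su:ex2}). For class groups in the ramified Carlitz tower, an analogue of the Ferrero-Washington theorem is proved in \cite{abbl}. Primes different from the characteristic are treated in \cite{ray}.

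\subsection{General $\Z_p$-extensions}\label{su:general}
Let $\Gamma_S$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $S$. Give $\cX_S:=\Hom_{\rm cont}(\Gamma_S,\Z_p)$, a $\Z_p$-module of infinite rank, the $p$-adic topology (compare \cite{gre73}). Each non-zero $c\in\cX_S$ cuts out a $\Z_p$-extension $L_c$. We say that a statement holds \emph{for a general $L$} if there is a dense open subset $\mathcal U\subset\cX_S-\{0\}$ such that it holds for every $\Z_p^d$-extension $L/K$, $d\geq 1$, which is unramified outside $S$ and contains $L_c$ for some $c\in\mathcal U$.

Let $h(A)\in\Z_{\geq0}$ be the Faltings height, that is, the degree of the Hodge bundle of the N\'eron model. Let $h_{\min}(A)$ be its least value on the $K$-isogeny class of $A$.

\begin{theorema}
There is a number $f_0(A)$, depending only on $A/K\bar\F_q$, with the following property. Suppose that either
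\begin{enumerate}
\item[(i)] $f>f_0(A)$, or
\item[(ii)] the Galois module $A_p(\bar K)$ has no repeated composition factor.
\end{enumerate}
Then, for a general $L$, the module $X_L$ is torsion and
\begin{equation}\label{e:main}
\mu_{L/K}(A)=f\cdot\big(h(A)-h_{\min}(A)\big).
\end{equation}
\end{theorema}

Theorem A will be proven in \S\ref{su:pfa}. Since $f_0(A)$ is unchanged by extension of the constants, every ordinary abelian variety satisfies (i) over $K\F_{q^m}$ for all large $m$. There is no hypothesis on the reduction outside $S$, nor on Tate-Shafarevich groups.

\begin{remark}
The word ``general'' cannot be dropped (see \S\ref{su:ex2}). We do not know whether \eqref{e:main} holds when both {\rm (i)} and {\rm (ii)} fail, and the method gives nothing over number fields.
\end{remark}

\subsection{The change of $\mu$-invariants}\label{su:change}
Let $K'/K$ be a finite separable extension unramified at $S$, and write $\Res A$ for the Weil restriction of $A/K'$ to $K$. In this subsection, $L$ is linearly disjoint from $K'$ and $L'=K'L$. Shapiro's lemma gives $\mu_{L'/K'}(A)=\mu_{L/K}(\Res A)$, whence the following.

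\begin{corollarya}
If $f>f_0(\Res A)$, then for a general $L$,
$$\mu_{L'/K'}=f\cdot\big(h(\Res A)-h_{\min}(\Res A)\big).$$
\end{corollarya}

For an elliptic curve $E$, the right-hand side can be expressed by local terms. Suppose $K'/K$ is Galois with group $G$. A $G$-stable lattice $M\subset\Q[G]$ defines a twist $E\otimes M$ of a power of $E$, with $E\otimes\Z[G]=\Res E$ (see \cite{mrs}). Let $\bc_w$ denote Chai's base change conductor \cite{chai} at the place $w$.

\begin{theoremb}
Let $A=E$ be an elliptic curve with $j(E)\notin K^p$. Suppose $G$ is abelian or $f>f_0(\Res E)$. Then, for a general $L$, we have $\mu_{L/K}=0$ and
$$\mu_{L'/K'}=f\cdot\max_M\sum_w\deg w\cdot\big(\bc_w(E\otimes\Z[G])-\bc_w(E\otimes M)\big).$$
Only the places wildly ramified in $K'/K$ contribute. If $G$ is abelian, the maximum is attained at the maximal order of $\Q[G]$.
\end{theoremb}

When $G$ has order $p$, the invariant $\delta$ of \cite[\S1.3]{ttt} is defined by
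\begin{equation}\label{e:delta}
\sum_u\log_p|\coh^1(G_u,E(K'^{(n)}_{u'}))|=\delta\cdot p^{nd}+\bO(p^{n(d-1)}),
\end{equation}
where $u$ runs over the places of the $n$-th layer $K^{(n)}$ of $L/K$, and $u'$ is a place of $K'^{(n)}=K'K^{(n)}$ above $u$. By \cite[Theorem C]{ttt}, $\mu_{L'/K'}\geq\mu_{L/K}+\delta$.

\begin{theoremc}
If $j(E)\notin K^p$ and $K'/K$ is cyclic of degree $p$, then $\mu_{L'/K'}=\delta$ for a general $L$.
\end{theoremc}

Theorems B and C will be proven in \S\ref{s:bc}.

\subsection{The method}\label{su:method}
We choose $L$ for which the $p$-Selmer group is as small as possible, and consider the smallest subgroup $N$ of $A_p\otimes\F_p[[T]]$ that carries all Selmer classes. By minimality, these classes survive first order deformations of $L$. The obstruction to such a deformation is a height pairing, which we show to be non-degenerate. This bounds the dual Selmer group of $N$, and global duality then bounds the Selmer group by the loss of height under an isogeny. A bounded error appears because $N$ may move with $L$. It is removed by a divisibility by $f$.

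The outline is modelled on Faltings' cohomological criterion for the semistability of vector bundles \cite{fal93}, and the last step on the regularity of blow-ups of matrix spaces \cite{iqs}. The pairing is a mod $p$ version of the $p$-adic heights of \cite{mt83,nek93}; for elliptic curves in characteristic $p$, the non-degeneracy of such heights was studied by Papanikolas \cite{pap}. Our description of flat cohomology is in the spirit of the $p$-descents of \cite{ulm91,vol90}.

\subsection{Notations}\label{su:not}
Let $C$ be the smooth projective curve with function field $K$. A \emph{geometric constant} is a number depending only on $C$ and $A$ over $\bar\F_q$. We write $A_p$ for the kernel of $p$ on $A$, and $A^t$ for the dual variety. Cohomology is flat cohomology, and $\dim$ of an $\F_p$-vector space is taken over $\F_p$. By \cite{suz25}, which rests on \cite[Theorem 1.2]{os},
\begin{equation}\label{e:dual}
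h(A^t)=h(A).
\end{equation}

Let $\Sigma$ be a finite set of places containing $S$ and all places where $A$ does not have good ordinary reduction, and put $U=C-\Sigma$. Write $\Sigma(F)$ for the set of places of $F$ above $\Sigma$. Call a $\Z_p^d$-extension $L/K$ \emph{admissible} if it is unramified outside $S$ and no place of $\Sigma$ splits completely in it. Call $c\in\cX_S-\{0\}$ admissible if $L_c$ is. We write $\approx$ for equality up to $\bO(p^{n(d-1)})$, so that $|\Sigma(K^{(n)})|\approx0$ for admissible $L$.

Let $m_L$ be the rank of $X_L/pX_L$ over $\F_p[[\Gal(L/K)]]$. It vanishes if and only if $X_L$ is torsion with $\mu_{L/K}=0$. By \cite[Corollary 4.1.4]{ttt}, the $p$-Selmer groups satisfy
\begin{equation}\label{e:ml}
\dim\Sel_p(A/K^{(n)})\approx m_L\cdot p^{nd}.
\end{equation}
Let $\overline\Sha$ denote the $p$-primary Tate-Shafarevich group modulo its divisible part. If $X_L$ is torsion, then \cite[Corollary 4.1.6, Lemma 4.1.7]{ttt} give, for each sufficiently large $i$,
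\begin{equation}\label{e:sha}
\operatorname{corank}\Sel_{p^\infty}(A/K^{(n)})\approx0,\qquad \log_p|\overline\Sha(A/K^{(n)})/p^i|\approx\mu_{L/K}\cdot p^{nd}.
\end{equation}

\section{Flat cohomology}\label{s:flat}

\subsection{Ordinary groups}\label{su:ord}
Put $\Pi=\pi_1(U)$ and $\nu=\varinjlim\coh^1(U',\bmu_p)$, the limit being over the connected finite \'etale Galois covers $U'/U$. Since $\bmu_p(U')=0$, we have $\nu^\Pi=\coh^1(U,\bmu_p)$. For $w\in\Sigma$, fix an embedding of separable closures $K^s\subset K_w^s$. It gives a map $D_w:=\Gal(K_w^s/K_w)\to\Pi$. Because $K_w/K$ is separable, it also gives an \emph{injection}
\begin{equation}\label{e:inj}
\nu\hookrightarrow (K_w^s)^*/p.
\end{equation}

By an \emph{ordinary group} we mean a finite flat commutative group scheme $N/U$, killed by $p$, which sits in an exact sequence
$$0\longrightarrow N^+\otimes\bmu_p\longrightarrow N\longrightarrow N^-\longrightarrow0$$
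with $N^\pm$ \'etale. We view $N^\pm$ as $\Pi$-modules. The connecting map is a $\Pi$-homomorphism $\theta:N^-\to N^+\otimes\nu$. On the universal cover of $U$, the extensions of $\Z/p\Z$ by $\bmu_p$ that are killed by $p$ have no non-trivial automorphisms and are classified by $\nu$. Thus, by descent, $N\mapsto(N^-,N^+,\theta)$ is an equivalence onto the category of all such triples.

The Cartier dual $N^D$ corresponds to $((N^+)^*,(N^-)^*,{}^t\theta)$, after normalizing the first identification by a sign. By bilinearity it is enough to see this for the $p$-torsion of a $1$-motive $[\Z\to\mathbb G_m]$, which is self-dual. The group $A_p$ is ordinary, and we write $W^\pm=A_p^\pm$. Both spaces have dimension $g$.

A \emph{cocycle} of $N$ is a pair $\xi=(a,\omega)$, where $a:\Pi\to N^-$ is a continuous $1$-cocycle and $\omega\in N^+\otimes\nu$ satisfies
\begin{equation}\label{e:coc}
\sigma\omega-\omega=\theta(a_\sigma),\qquad\sigma\in\Pi.
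\end{equation}
To give $\xi$ is to give an ordinary extension $\tilde N$ of $\Z/p\Z$ by $N$, together with a lift $e\in\tilde N^-$ of $1$: one has $a_\sigma=\sigma e-e$ and $\omega=\theta(e)$. Hence $\coh^1(U,N)$ is the group of cocycles modulo the pairs $(\sigma x-x,\theta(x))$, $x\in N^-$. The same description holds over $K_w$.

\subsection{Selmer groups}\label{su:sel}
We use the following duality theorems.
\begin{itemize}
\item The groups $\coh^i(K_w,N)$ and $\coh^{2-i}(K_w,N^D)$ are Pontryagin dual, and the Kummer images for dual isogenies are exact annihilators \cite[III.6, III.7]{mil}.
\item The groups $\coh^i_c(U,N)$ and $\coh^{3-i}(U,N^D)$ are Pontryagin dual \cite{dh}.
\item The images of $\coh^1(U,N)$ and $\coh^1(U,N^D)$ in the sums of the local groups over $\Sigma$ are exact annihilators \cite{ces}.
\end{itemize}

Put $\coh^1_+(K_w,N)=\ker(\coh^1(K_w,N)\to\coh^1(K_w,N^-))$. It is a compact open subgroup, with annihilator $\coh^1_+(K_w,N^D)$. For a subgroup $\cL\subset\coh^1(K_w,N)$, let $\cL^-$ be its image in $\coh^1(K_w,N^-)$. For commensurable subspaces of a vector space, put
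$$[\cL:\cL']=\dim\cL/(\cL\cap\cL')-\dim\cL'/(\cL\cap\cL').$$
If $\cL$ is compact and open, the two terms of $[\cL:\coh^1_+]$ are $\dim\cL^-$ and $\dim(\cL^\perp)^-$.

Given compact open subgroups $\cL_w$, $w\in\Sigma$, let $\Sel_\cL(N)\subset\coh^1(U,N)$ consist of the classes that localize into every $\cL_w$.

\begin{lemma}\label{l:euler}
The group $\Sel_\cL(N)$ is finite, and
\begin{multline*}
\dim\Sel_\cL(N)-\dim\Sel_{\cL^\perp}(N^D)=\dim N(K)-\dim N^D(K)\\
+\sum_{w\in\Sigma}\Big([\cL_w:\coh^1_+]-\dim N^-(K_w)+\dim (N^D)^-(K_w)\Big).
\end{multline*}
\end{lemma}
\begin{proof}
By the third duality statement, enlarging $\cL$ to $\cL'$ increases both sides by $\sum_w\dim\cL'_w/\cL_w$. So we may take $\cL_w=\coh^1_+$ for all $w$, and write $\Sel_+$ for the Selmer group. Let $\mathcal E$ be the mapping fibre of $R\Gamma(U,N)\to\bigoplus_wR\Gamma(K_w,N^-)$. There are distinguished triangles
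\begin{gather*}
R\Gamma(U,N^+\otimes\bmu_p)\to\mathcal E\to R\Gamma_c(U,N^-),\\
R\Gamma_c(U,N)\to\mathcal E\to\textstyle\bigoplus_wR\Gamma(K_w,N^+\otimes\bmu_p).
\end{gather*}
For an \'etale group, compactly supported cohomology over $\bar\F_q$ is finite, so over $\F_q$ it is finite with Euler characteristic zero. By duality the same holds for $R\Gamma(U,N^+\otimes\bmu_p)$, and hence for $\mathcal E$.

By the definition of $\mathcal E$, we have $\coh^0(\mathcal E)=0$ and
$$\dim\coh^1(\mathcal E)=\dim\Sel_+(N)+\sum_w\dim N^-(K_w)-\dim N(K).$$
The cokernel of $\bigoplus_w\coh^1(K_w,N^+\otimes\bmu_p)\to\coh^2_c(U,N)$ is dual to $\Sel_+(N^D)$. So the second triangle gives
$$\dim\coh^2(\mathcal E)-\dim\coh^3(\mathcal E)=\dim\Sel_+(N^D)+\sum_w\dim (N^D)^-(K_w)-\dim N^D(K).$$
The two left-hand sides are equal, and the lemma follows.
\end{proof}

\subsection{Isogenies}\label{su:isog}
Let $\phi:A\to A'$ be an isogeny with kernel $N\subset A_p$, and let $F/K$ be finite, separable and unramified outside $S$. For $u\in\Sigma(F)$, let $\cK_u\subset\coh^1(F_u,N)$ be the Kummer image of $A'(F_u)$. The conditions $\cK$ and $\cK^\perp$ define the usual Selmer groups $\Sel_\phi(F)$ and $\Sel_{\phi^t}(F)$.

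\begin{lemma}\label{l:kummer}
There is a geometric constant $C_1$ such that
$$\Big|\sum_{u\in\Sigma(F)}[\cK_u:\coh^1_+]-[F:K]\cdot f\cdot\big(h(A)-h(A')\big)\Big|\leq C_1\cdot|\Sigma(F)|.$$
If $u$ lies over $S$, then $\dim\cK_u^-$ and $\dim(\cK_u^\perp)^-$ are at most $2g$.
\end{lemma}
\begin{proof}
Put $A_1=A/(N^+\otimes\bmu_p)$, and let $\psi:A_1\to A'$ be the \'etale isogeny with kernel $N^-$. Then $\cK_u^-=A'(F_u)/\psi A_1(F_u)$. Comparing Haar measures, we get
\begin{equation}\label{e:haar}
\dim\cK_u^--\dim N^-(F_u)=[\F_u:\F_p]\cdot\ord_u(\det\psi^*)+\log_p\frac{|\Phi_{A'}(\F_u)|}{|\Phi_{A_1}(\F_u)|}.
\end{equation}
Here $\psi^*$ is the map on N\'eron differentials and $\Phi$ denotes the component group. The identity components of the special fibres do not appear, because their numbers of points are isogeny invariant.

The last term is bounded by a geometric constant. Away from $S$, this is because $F/K$ is unramified and $A_p$ has finitely many subgroups. Over $S$, both groups are generated by $g$ elements, and $\psi$ induces a map between them whose kernel and cokernel are killed by $p$; so the term is at most $g$ in absolute value. At a place of ordinary reduction we also have $\ord_u(\det\psi^*)=0$, since $\psi$ is a factor of the Verschiebung of $A'$. Thus $\dim\cK_u^-\leq2g$ over $S$.

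The Hodge bundles commute with base change to $F$. Therefore the first terms on the right of \eqref{e:haar} add up to $[F:K]f(h(A_1)-h(A'))$.

The same computation applies to $\cK_u^\perp$ and the \'etale isogeny $A_1^t\to A^t$. By \eqref{e:dual}, it gives the sum $[F:K]f(h(A_1)-h(A))$. Now subtract.
\end{proof}

The next lemma is the analogue of the formulas of \cite{sch87,grs}.

\begin{lemma}\label{l:isog}
Let $L$ be admissible with $X_L$ torsion. For every $A'$ isogenous to $A$,
$$\mu_{L/K}(A)-\mu_{L/K}(A')=f\cdot\big(h(A)-h(A')\big).$$
\end{lemma}
\begin{proof}
Being torsion is an isogeny invariant, and isogenies of degree prime to $p$ change neither $\mu$ nor $h$. So it is enough to treat $\phi$ as above. Let $\phi_n:P_n\to P_n'$ be the induced map $\overline\Sha(A/K^{(n)})\to\overline\Sha(A'/K^{(n)})$. By the first part of \eqref{e:sha} and the Cassels-Tate duality \cite{ga},
$$\dim\Sel_\phi(K^{(n)})\approx\log_p|\ker\phi_n|,\qquad\dim\Sel_{\phi^t}(K^{(n)})\approx\log_p|\coker\phi_n|.$$
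Fix a large $i$. By \eqref{e:sha} for $i$ and $i+1$, the groups $p^iP_n$ and $p^iP'_n$ have $p$-rank $\approx0$. The kernel and cokernel of $p^iP_n\to p^iP'_n$ are killed by $p$, so $\log_p|p^iP_n|\approx\log_p|p^iP_n'|$. Hence
\begin{equation}\label{e:cassels}
\dim\Sel_\phi(K^{(n)})-\dim\Sel_{\phi^t}(K^{(n)})\approx\big(\mu_{L/K}(A)-\mu_{L/K}(A')\big)p^{nd}.
\end{equation}
Lemmas \ref{l:euler} and \ref{l:kummer}, applied over $K^{(n)}$, evaluate the left-hand side.
\end{proof}

\section{Control lemmas}\label{s:control}

\subsection{The module $\fY$}\label{su:module}
Put $\Omega=\F_p[[\Gamma_S]]$ and fix $v\in S$. A finite discrete $\Omega$-module $M$ is a $\Pi$-module, and $A_p\otimes M$ is the ordinary group with triple $(W^-\otimes M,W^+\otimes M,\theta\otimes1)$. For an ordinary subgroup $N\subset A_p\otimes M$, define
$$\cL_w(N)=\begin{cases}\coh^1_+(K_w,N),& w\in S;\\
\ker\big(\coh^1(K_w,N)\to\coh^1(K_w^{un},A)_p\otimes M\big),& w\in\Sigma-S.\end{cases}$$
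The second line makes sense because $M$ is unramified at $w$.

Suppose $M=\F_p[\Gal(F/K)]$ for a finite quotient $\Gal(F/K)$ of $\Gamma_S$. Then $A_p\otimes M=B_p$ with $B=\Res_{F/K}A$. For $w\in\Sigma-S$, the group $\cL_w(N)$ contains the Kummer image $\cK_w$ for $B\to B/N$, and the quotient embeds in $\coh^1(K_w^{un}/K_w,B)$. So $\cL_w(N)$ is compact and open, and by \cite[I.3.8]{mil},
\begin{equation}\label{e:phi}
\dim\cL_w(N)/\cK_w\leq|\{u\mid w\}|\cdot\log_p|\Phi_A(\bar\F_w)|.
\end{equation}

For any $M$, let $\cS(M)$ be the group of data $(a,\omega,(x_w)_{w\in S})$ such that
\begin{itemize}
\item $(a,\omega)$ is a cocycle of $A_p\otimes M$ whose class lies in $\cL_w$ for all $w\in\Sigma-S$;
\item $x_w\in W^-\otimes M$, $x_v=0$, and $a_\sigma=\sigma x_w-x_w$ for $\sigma\in D_w$, $w\in S$.
\end{itemize}

\begin{lemma}\label{l:compare}
The map $\cS(\F_p[\Gal(F/K)])\to\coh^1(F,A_p)$ has a kernel of dimension $\bO(|\Sigma(F)|)$. The intersection of its image with $\Sel_p(A/F)$ has codimension $\bO(|\Sigma(F)|)$ in both.
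\end{lemma}
\begin{proof}
The kernel has dimension at most $\sum_{u\mid S}\dim W^-(F_u)$. The image is the Selmer group for the conditions $\cL_w$. These are compared with the Kummer conditions by \eqref{e:phi} and by the last assertion of Lemma \ref{l:kummer}.
\end{proof}

Since we use cocycles rather than classes, and since $\coh^1(K_w^{un},A)_p\otimes M$ is exact in $M$, the functor $\cS$ is left exact. It is $\Omega$-linear and has finite values. Hence there is a compact $\Omega$-module $\fY$ with
$$\cS(M)=\Hom_{\Omega,\rm cont}(\fY,M).$$
It is finitely generated, by Nakayama's lemma. Given a continuous map from $\Omega$ to a complete noetherian local ring $R$ with residue field $\F_p$, put $\fY_R=\fY\hat\otimes_\Omega R$ and
$$\cS(R):=\varprojlim\cS(R/\mathfrak m_R^i)=\Hom_R(\fY_R,R).$$

\begin{lemma}\label{l:rank}
If $L$ is admissible and $R=\F_p[[\Gal(L/K)]]$, then $\rank_R\fY_R=m_L$.
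\end{lemma}
\begin{proof}
The ring $R_n=\F_p[\Gal(K^{(n)}/K)]$ is self-injective, so $\dim\cS(R_n)=\dim\fY_{R_n}$. This is $\approx p^{nd}\rank\fY_R$ by \cite[Corollary 3.4.5]{ttt}. Now use Lemma \ref{l:compare} and \eqref{e:ml}.
\end{proof}

\subsection{Specialization}\label{su:spec}
From now on, put
$$\oo=\F_p[[T]],\qquad\kk=\F_p((T)),\qquad R=\F_p[[T,Y]].$$
A character $c\in\cX_S$ defines $\kappa_c:\Omega\to\oo$, $\sigma\mapsto(1+T)^{c(\sigma)}$. A pair $c,c'$ defines $\kappa_{c,c'}:\Omega\to R$, $\sigma\mapsto(1+T)^{c(\sigma)}(1+Y)^{c'(\sigma)}$. The substitution $Y=T^{p^j}$ turns $\kappa_{c,c'}$ into $\kappa_{c+p^jc'}$. A given non-zero element of $R$ remains non-zero under this substitution for all large $j$.

Note that $\kappa_{pc}$ is $\kappa_c$ followed by the embedding $T\mapsto T^p$. So, for every admissible $c$, surjective or not, the rank of $\fY_\oo$ along $\kappa_c$ is $m_{L_c}$.

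\begin{lemma}\label{l:open}
If $m_L=0$ for one admissible $\Z_p^d$-extension with $d\leq2$, then a general $L$ is admissible and has $m_L=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:rank} and specialization, there are an element $\Theta$ of the Fitting ideal of $\fY$ and a character $c_0$ with $\kappa_{c_0}(\Theta)\neq0$. The condition $\kappa_c(\Theta)\neq0$ is open, because $\kappa_c$ modulo $T^{p^j}$ depends only on $c$ modulo $p^j$. It is dense: for any $c$ we have $\kappa_{c,c_0}(\Theta)\neq0$, as one sees at $T=0$, so $c+p^jc_0$ satisfies it for large $j$.

Admissibility is also open. It is dense, as one sees by adding $p^j$ times a character of $K_p^{(\infty)}$. If $c$ has both properties and $L\supset L_c$, then $\Theta$ has non-zero image in $\F_p[[\Gal(L/K)]]$, and $m_L=0$ by Lemma \ref{l:rank}.
\end{proof}

\subsection{Divisibility}\label{su:div}
Let $B/K$ be an abelian variety with N\'eron model $\mathcal B$. By Suzuki's theorem \cite{suz20} (see also \cite[\S2]{lst21}), there is a perfect group scheme $\mathcal G_B$ over $\F_q$, functorial in $B$, with $\mathcal G_B(\bar\F_q)=\coh^1(C_{\bar\F_q},\mathcal B)$. Its $p$-torsion is the perfection of an algebraic group.

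\begin{lemma}\label{l:div}
If $L$ is a $\Z_p^2$-extension unramified outside $S$ and containing $K_p^{(\infty)}$, then $f\mid m_L$.
\end{lemma}
\begin{proof}
Write $L=L_1K_p^{(\infty)}$ with $L_1\cap K_p^{(\infty)}=K$, and identify $\F_p[[\Gal(L/K)]]$ with $R$, where $T$ belongs to $L_1$ and $Y$ to $K_p^{(\infty)}$. Let $\rho(m)$ be the rank of $\fY_R/T^m$ over $\F_p[[Y]]$. Localizing at $(T)$, we see that $\rho(m+1)-\rho(m)=m_L$ for large $m$. So it suffices to show $f\mid\rho(m)$.

Fix $m$ and a layer $F$ of $L_1$ of degree at least $m$. Put $B=\Res_{F/K}A$, on which $T$ acts as an endomorphism, and $\F'=\F_{q^{p^j}}$. By the left exactness of $\cS$ and Lemma \ref{l:compare}, as $j$ varies,
$$\rho(m)p^j=\dim\cS\big(R/(T^m,Y^{p^j})\big)+\bO(1)=\dim\Sel_p(B/K\F')[T^m]+\bO(1).$$
The maps
$$\Sel_p(B/K\F')\longrightarrow\coh^1(C_{\F'},\mathcal B)_p\longrightarrow\mathcal G_B(\F')_p$$
have kernels and cokernels of bounded order. For the first, these are controlled by $B(K\F')/p$ and the component groups. For the second, they are controlled by the $p$-ranks of $\coh^i(\F',B(K\bar\F_q))$, $i=1,2$. All of these are bounded, by the theorems of Lang and Lang-N\'eron.

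Let $\mathcal H\subset\mathcal G_B$ be the common kernel of $p$ and $T^m$, and let $s$ be its dimension as a group scheme. Then $\rho(m)p^j=\log_p|\mathcal H(\F')|+\bO(1)=fsp^j+\bO(1)$, so $\rho(m)=fs$.
\end{proof}

\section{Theorem A}\label{s:a}
In \S\S\ref{su:span}--\ref{su:count} we take $S=\{v\}$, so that $\cS(M)$ consists of cocycles with $a|_{D_v}=0$. We choose $\Sigma$ such that $\Pic(U)/p=0$. Since $\dim\Pic(C)/p$ exceeds the genus by at most one, we can do so with $|\Sigma|$ bounded by a geometric constant.

Call $A$ \emph{rigid} if $W^-\otimes\bar\F_p$ and $W^+\otimes\bar\F_p$ have only finitely many $\Pi$-submodules.

\subsection{The span of the Selmer group}\label{su:span}
The \emph{values} of a cocycle $(a,\omega)$ are the vectors $a_\sigma$ and $(1\otimes\lambda)(\sigma\omega)$, for $\sigma\in\Pi$ and $\lambda\in\Hom(\nu,\F_p)$. They commute with change of coefficients.

Let $c$ be admissible, and view $\oo$ as an $\Omega$-algebra by $\kappa_c$. Then $\cS(\oo)$ is free of rank $m_{L_c}$. Let $N_c^\pm\subset W^\pm\otimes\oo$ be the saturations of the spans of the values of all elements of $\cS(\oo)$. They are $\Pi$-stable, and $\theta(N_c^-)\subset N_c^+\otimes\nu$ by \eqref{e:coc}.

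\emph{Fix an admissible $c$ for which $r:=m_{L_c}$ is least and, subject to this, $\rank N_c^-+\rank N_c^+$ is greatest.} Dividing by a power of $p$ changes neither number, so we take $c$ surjective. Write $N=(N_c^-,N_c^+,\theta)$. The truncations $N^{[m]}=N/T^m$ are ordinary subgroups of $A_p\otimes\oo/T^m$. In particular, we obtain a subgroup scheme
$$\bar N:=N^{[1]}\subset A_p.$$

Cocycles, cohomology groups and the conditions $\cL_w$ for $N$ are defined by passing to the limit over $m$. Thus $\omega$ now lies in $N^+\otimes_\oo\hat\nu$, where $\hat\nu=\nu[[T]]$. Every element of $\cS(\oo)$ is a cocycle of $N$. We write $N^D$ for the $\oo$-dual triple. Its truncations are the Cartier duals of the $N^{[m]}$, and the local pairings take values in $\oo$.

Since $c$ is admissible, each $D_w$ contains an element $\tau_w$ acting on $W^\pm\otimes\oo$ by a scalar $\gamma_w\in1+T\oo$, $\gamma_w\neq1$. Consequently,
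\begin{equation}\label{e:h0}
\text{the $D_w$-invariants of $N^\pm/T^m$ and of their duals have bounded order.}
\end{equation}

Let $\cX'\subset\cX_S$ consist of the characters trivial on $D_w$ for all $w\in\Sigma-\{v\}$, and write $\bar c'$ for the reduction of $c'$ modulo $p$. The following lemma says that Selmer classes deform inside $N$ in all but boundedly many directions.

\begin{lemma}\label{l:deform}
There are a $\kk$-vector space $\mathcal T$ of dimension at most $g^2/2$, which is zero if $A$ is rigid, and a map $\varphi:\cX'\to\mathcal T$ with the following property. Let $(a,\omega)\in\cS(\oo)$ and suppose $\sum t_i\varphi(c_i)=0$, with $t_i\in\oo$, $c_i\in\cX'$. Put $\chi=\sum t_i\bar c_i$. After multiplying the $t_i$ by a common power of $T$, there are a continuous map $b:\Pi\to N^-$ and $\eta\in N^+\otimes_\oo\hat\nu$ such that
\begin{equation}\label{e:first}
b_{\sigma\tau}=b_\sigma+\sigma b_\tau+\chi(\sigma)\,\sigma a_\tau,\qquad\sigma\eta-\eta+\chi(\sigma)\,\sigma\omega=\theta(b_\sigma).
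\end{equation}
Moreover, $b|_{D_v}=0$, and $(b,\eta)$ restricts to a class in $\cL_w(N)$ for each $w\in\Sigma-\{v\}$.
\end{lemma}
\begin{proof}
Let $c'\in\cX'$, view $R$ as an $\Omega$-algebra by $\kappa_{c,c'}$, and let $R'$ be the localization of $R$ at $(Y)$. It is a discrete valuation ring with residue field $\kk$. For large $j$, the character $c+p^jc'$ is admissible, and $\rank\fY_R=m_{L_{c+p^jc'}}\geq r$. On the other hand, $\dim_\kk\fY_R\otimes\kk=r$. So $\fY_R\otimes R'$ is free of rank $r$, and
\begin{equation}\label{e:onto}
\cS(R)\otimes_RR'\longrightarrow\cS(\oo)\otimes_\oo\kk\quad\text{is surjective.}
\end{equation}

Let $\mathcal N^\pm\subset W^\pm\otimes R'$ be spanned by the values of the elements of $\cS(R)$. By \eqref{e:onto}, its image modulo $Y$ is $\kk N^\pm$. By specialization, $\rank\mathcal N^\pm\leq\rank N^\pm_{c+p^jc'}$ for large $j$. The choice of $c$ therefore forces $\rank\mathcal N^\pm=\rank N^\pm$, and so $\mathcal N^\pm$ is a direct summand. Modulo $Y^2$ it has the form
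$$\{x+Yy\;:\;x\in\kk N^\pm,\ y\equiv\varphi^\pm(x)\bmod\kk N^\pm\}$$
for a unique $\kk$-linear map $\varphi^\pm:\kk N^\pm\to(W^\pm\otimes\kk)/\kk N^\pm$. Put $\varphi(c')=(\varphi^-,\varphi^+)$, and let $\mathcal T$ be the span of these pairs. Its dimension is at most $2\cdot g^2/4$.

If $A$ is rigid, the scheme of $\Pi$-stable subspaces of $W^\pm$ is finite over $\F_p$. As $\F_p$ is algebraically closed in the fraction field of $R$, the summand $\mathcal N^\pm$ is then defined over $\F_p$. Hence $\varphi=0$ and
\begin{equation}\label{e:const}
N=\bar N\otimes\oo.
\end{equation}

Apply \eqref{e:onto} with $c'=c_i$ and reduce modulo $Y^2$. This lifts $(a,\omega)$ to an element $(a+Yb_i,\omega+Y\eta_i)$ of $\cS(R/Y^2)\otimes\kk$. The action of $\sigma$ is now multiplied by $1+\bar c_i(\sigma)Y$, so the cocycle conditions are \eqref{e:first} for $(b_i,\eta_i,\bar c_i)$. Also $b_i|_{D_v}=0$. For $w\neq v$ we have $\bar c_i|_{D_w}=0$, so $(b_i,\eta_i)$ is a local cocycle satisfying the condition at $w$.

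Modulo $\kk N^\pm$, the pair $(b_i,\eta_i)$ is the image of $(a,\omega)$ under $\varphi(c_i)$. So $(b,\eta)=\sum t_i(b_i,\eta_i)$ has its coefficients in $\kk N^\pm$. It remains to clear denominators.
\end{proof}

\subsection{The height pairing}\label{su:height}
For $z\in K_v^*/p$, define $\bar c'(z)$ by local class field theory.

\begin{lemma}\label{l:cft}
If $\bar c'(z)=0$ for all $c'\in\cX'$, then $z$ is the localization of an element of $\coh^1(U,\bmu_p)$.
\end{lemma}
\begin{proof}
Let $\jmath:U\to C-\{v\}$ be the inclusion. The characters $\Pi\to\Z/p^i\Z$ trivial on all $D_w$, $w\neq v$, form the image of $\coh^1(C-\{v\},\jmath_!\Z/p^i\Z)$. An affine curve in characteristic $p$ has \'etale $p$-cohomological dimension at most $1$. So the transition maps of these groups are surjective, and every such character modulo $p$ lifts to $\cX'$.

Thus the $\bar c'$ are exactly the classes in $\coh^1(U,\Z/p\Z)$ which vanish at every $w\in\Sigma-\{v\}$. By global duality, their annihilator in $K_v^*/p$ is the image of the finite group $\coh^1(U,\bmu_p)$.
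\end{proof}

Let $\cS^*$ be the $\oo$-module of cocycles $\xi'=(a',\omega')$ of $N^D$ such that $a'|_{D_v}=0$ and $\xi'$ annihilates $\cL_w(N)$ for every $w\in\Sigma-\{v\}$.

\begin{proposition}\label{p:dual}
We have $\rank\cS^*\leq g^3$. If $A$ is rigid, then $\cS^*=0$.
\end{proposition}
\begin{proof}
\emph{Step 1: the pairing.} Let $\xi=(a,\omega)\in\cS(\oo)$ and $\xi'=(a',\omega')\in\cS^*$. As in \S\ref{su:ord}, $\xi$ defines an extension $\tilde N$ of $\oo$ by $N$, with $\tilde N^-=N^-\oplus\oo e$. Dually,
$$0\longrightarrow\oo\otimes\bmu_p\longrightarrow\tilde N^D\longrightarrow N^D\longrightarrow0.$$
The obstruction to lifting $\xi'$ to $\tilde N^D$, modulo any $T^m$, is the cup product of $\xi$ and $\xi'$, up to sign. It vanishes at each $w\in\Sigma$; at $v$, both classes lie in $\coh^1_+$. Since $\Pic(U)/p=0$, the group $\coh^2(U,\bmu_p)$ injects into the sum of the local Brauer groups over $\Sigma$. So the obstruction vanishes.

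A lift $\tilde\xi'$ of the cocycle $\xi'$ amounts to an extension $\tilde\omega'$ of $\omega':N^-\to\hat\nu$ to $\tilde N^-$, hence to an element $z=\tilde\omega'(e)\in\hat\nu$. Evaluated at $\sigma e=e+a_\sigma$, condition \eqref{e:coc} for $\tilde\xi'$ becomes
\begin{equation}\label{e:z}
\sigma z-z=\langle a_\sigma,\omega'\rangle+\langle\omega,a'_\sigma\rangle+\langle\theta(a_\sigma),a'_\sigma\rangle,\qquad\sigma\in\Pi.
\end{equation}
This is a separate equation for each coefficient of the power series $z$, and we have seen that it is solvable. The solution is unique up to $\coh^1(U,\bmu_p)[[T]]$.

The right-hand side of \eqref{e:z} vanishes on $D_v$. So $z$ defines an element of $(K_v^*/p)[[T]]$, and we put
$$(\xi,\xi')_{c'}=\bar c'(z)\in\oo,\qquad c'\in\cX'.$$
By the reciprocity law this is independent of the choice of $z$. It is $\oo$-linear in $\xi'$.

\emph{Step 2: non-degeneracy.} Choose $\xi_1,\dots,\xi_\ell\in\cS(\oo)$, with $\ell\leq2g$, whose values span $\kk N^-$ and $\kk N^+$. Suppose $(\xi_j,\xi')_{c'}=0$ for all $j$ and all $c'$. We claim that $\xi'=0$.

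Take $\xi=\xi_j$. By Lemma \ref{l:cft} and the injectivity of \eqref{e:inj}, the element $z$ is $\Pi$-invariant. So the right-hand side of \eqref{e:z} vanishes for all $\sigma$. Put $\tau=\tau_v$ and $\gamma=\gamma_v$. Since $a$ and $a'$ vanish on $D_v$, we have $a_{\tau^i\sigma}=\gamma^ia_\sigma$ and $a'_{\tau^i\sigma}=\gamma^{-i}a'_\sigma$. Hence, for all $i$,
$$\gamma^i\langle a_\sigma,\omega'\rangle+\gamma^{-i}\langle\omega,a'_\sigma\rangle+\langle\theta(a_\sigma),a'_\sigma\rangle=0.$$
The elements $\gamma,\gamma^{-1},1$ are distinct and $\hat\nu$ is torsion free over $\oo$. So each of the three terms is zero.

Now let $j$ and $\sigma$ vary. The first term shows that $\omega'$ kills $N^-$, so $\omega'=0$. The second shows that every $a'_\sigma$ kills the vectors $(1\otimes\lambda)(\omega)$. The span of the $a'_\sigma$ is $\Pi$-stable, so it also kills the $\Pi$-translates of these vectors, which span $\kk N^+$. Hence $a'=0$, and the claim is proven.

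\emph{Step 3: vanishing.} Suppose $\sum t_i\varphi(c_i)=0$. We claim that $\sum t_i(\xi,\xi')_{c_i}=0$. Let $\chi,b,\eta$ be as in Lemma \ref{l:deform}. By \eqref{e:first}, the pair
$$\tilde\chi=\big(\sigma\mapsto\chi(\sigma)\,\sigma e-b_\sigma,\ -\eta\big)$$
is a cocycle of $\tilde N$. The local pairings of $\tilde\chi$ with $\tilde\xi'$, over $w\in\Sigma$, add up to zero.

At $w\neq v$, the cocycle $\tilde\chi$ equals $-(b,\eta)$, which lies in $\cL_w(N)$; so the pairing is zero. At $v$, since $a'|_{D_v}=0$, the class $\tilde\xi'$ comes from the class $\tilde\omega'$ of the multiplicative subgroup $(\tilde N^-)^*\otimes\bmu_p$. The pairing therefore depends only on the image of $\tilde\chi$ in $\coh^1(K_v,\tilde N^-)$, which is $\chi\cdot e$. So it equals $\pm\chi(z)$. Hence $\chi(z)=0$, as claimed.

By Step 3, each function $c'\mapsto(\xi_j,\xi')_{c'}$ is the composite of $\varphi$ with a unique linear form on $\mathcal T$. By Step 2, this embeds $\cS^*$ in $(\mathcal T^*)^\ell$, a space of dimension at most $g^3$ which is zero if $A$ is rigid.
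\end{proof}

\subsection{The Euler characteristic}\label{su:count}
Here $m=p^n$, and $K^{(n)}$ is the $n$-th layer of $L_c$, so that $\oo/T^m=\F_p[\Gal(K^{(n)}/K)]$. Let $P$ be $N$, $N^D$, or the \'etale part of either. Over $U$ or over $K_w$, multiplication by $T^{m-1}$ induces
\begin{equation}\label{e:iota}
\iota:\coh^1(P/T)\longrightarrow\coh^1(P/T^m)[T],\qquad\dim\ker\iota\leq g,\quad\dim\coker\iota\leq g.
\end{equation}
Indeed, the kernel is a quotient of $\coh^0(P/T^{m-1})$ killed by $T$, and the cokernel is a subquotient of $\coh^0(P/T)$.

\begin{lemma}\label{l:growth}
Put $Z_m=\Sel_{\cL^\perp}(N^D/T^m)$. Then $\dim Z_m\leq m\cdot\rank\cS^*+\bO(1)$.
\end{lemma}
\begin{proof}
We first show that $Z_m$ has a bounded number of generators over $\oo$. For a finite $\oo$-module, this number is the dimension of the $T$-torsion, and it does not increase in subquotients.

Let $w\neq v$. Then $\cL_w(N^{[m]})^\perp$ lies in the Kummer image of $\bigoplus_{u\mid w}A^t(K^{(n)}_u)$. So $(\cL_w(N^{[m]})^\perp)^-$ is a subquotient of
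$$Q_n=\bigoplus_{u\mid w}A^t(K^{(n)}_u)\big/\mathsf V\big((A^t)^{(p)}(K^{(n)}_u)\big)\subset\bigoplus_{u\mid w}\coh^1(K^{(n)}_u,\ker\mathsf V),$$
where $\mathsf V$ is the Verschiebung. Now $Q_n[T]$ is the group of Galois invariants of $Q_n$. Up to codimension $g$, it comes from classes in $\coh^1(K_w,\ker\mathsf V)$ whose image in $\coh^1(K_w,(A^t)^{(p)})$ is unramified. These form a finite group independent of $n$. Hence $(\cL_w(N^{[m]})^\perp)^-$ has boundedly many generators. For $w=v$ it is zero. Since $\Sel_+(\bar N^D)$ is finite, \eqref{e:iota} now shows that $\dim Z_m[T]$ is bounded.

Put $\mathbb D=\varinjlim N^D/T^m$. The map $\coh^1(U,N^D/T^m)\to\coh^1(U,\mathbb D)[T^m]$ is surjective, and its kernel has bounded order by \eqref{e:h0}. By the above, $Z_\infty=\varinjlim Z_m$ is the sum of a finite module and some $(\kk/\oo)^s$. Thus $\dim Z_m\leq sm+\bO(1)$.

The Tate module of $Z_\infty$ lifts to $s$ independent classes $\xi'\in\coh^1(U,N^D)$. For each of them and each $m$, there is $m'\geq m$ such that $T^{m'-m}\xi'$ modulo $T^{m'}$ lies in $Z_{m'}$. It follows that $\xi'$ annihilates every $\cL_w(N)$. It also follows, by \eqref{e:h0}, that the image of $\xi'$ in $\coh^1(K_v,(N^D)^-)$ is killed by a power of $T$. So a non-zero multiple of $\xi'$ is represented by an element of $\cS^*$, and $s\leq\rank\cS^*$.
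\end{proof}

\begin{lemma}\label{l:local}
For $w\neq v$, we have $[\cL_w(N^{[m]}):\coh^1_+]\leq m\cdot\big([\cL_w(\bar N):\coh^1_+]+3g\big)$.
\end{lemma}
\begin{proof}
Write $\cL$, $\mathcal H$ for the two subgroups of $\coh^1(K_w,N^{[m]})$ on the left, and $\bar\cL$, $\bar{\mathcal H}$ for those of $\coh^1(K_w,\bar N)$ on the right. Filter $\coh^1(K_w,N^{[m]})$ by the kernels of $T^i$, $1\leq i\leq m$. Multiplication by $T^{i-1}$ identifies the $i$-th graded piece of a submodule $\mathcal A$ with a group lying between $T^{m-1}\mathcal A$ and $\mathcal A[T]$. The index is additive over graded pieces, so
$$[\cL:\mathcal H]\leq m\cdot[\cL[T]:T^{m-1}\mathcal H].$$
By the definition of $\cL_w$, we have $\iota^{-1}\cL=\bar\cL$. So $\iota\bar\cL$ has codimension at most $g$ in $\cL[T]$, by \eqref{e:iota}. The cokernel of $\coh^1(K_w,N^+/T^m\otimes\bmu_p)\to\coh^1(K_w,\bar N^+\otimes\bmu_p)$ is dual to the kernel of $\iota$ for $(N^D)^-$. So $T^{m-1}\mathcal H$ has codimension at most $g$ in $\iota\bar{\mathcal H}$. Finally, $[\iota\bar\cL:\iota\bar{\mathcal H}]\leq[\bar\cL:\bar{\mathcal H}]+g$.
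\end{proof}

\begin{proposition}\label{p:bound}
There is a geometric constant $C_2(A)$ such that
$$m_{L_c}\leq f\cdot\big(h(A)-h(A/\bar N)\big)+C_2(A).$$
If $A$ is rigid, the term $C_2(A)$ can be omitted.
\end{proposition}
\begin{proof}
The module $\cS(\oo)/T^m$ has dimension $rm$ and injects into $\cS(\oo/T^m)$. It maps to $\Sel_\cL(N^{[m]})$ with a kernel of bounded order, by \eqref{e:h0}. Thus Lemmas \ref{l:euler} and \ref{l:growth}, together with \eqref{e:h0}, give
\begin{equation}\label{e:count}
(r-\rank\cS^*)\cdot m\leq\sum_{w\in\Sigma-\{v\}}[\cL_w(N^{[m]}):\coh^1_+]+\bO(1).
\end{equation}
Divide by $m$ and let $m\to\infty$. By Proposition \ref{p:dual} and Lemma \ref{l:local},
$$r\leq g^3+3g|\Sigma|+\sum_{w\in\Sigma-\{v\}}[\cL_w(\bar N):\coh^1_+].$$
By \eqref{e:phi} and Lemma \ref{l:kummer} for $F=K$, the difference between the last sum and $f(h(A)-h(A/\bar N))$ is bounded by a geometric constant. This proves the first assertion.

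If $A$ is rigid, then $\cS^*=0$, and $N^{[m]}$ is the Weil restriction of $\bar N$ from $K^{(n)}$ by \eqref{e:const}. Since $|\Sigma(K^{(n)})|$ is bounded, \eqref{e:phi} and Lemma \ref{l:kummer} for $F=K^{(n)}$ show that the right-hand side of \eqref{e:count} is $mf(h(A)-h(A/\bar N))+\bO(1)$.
\end{proof}

\subsection{The proof}\label{su:pfa}
The set $S$ is again arbitrary. Call $A$ \emph{reduced} if $h(A/N)\geq h(A)$ for every $K$-subgroup scheme $N\subset A_p$.

\begin{proposition}\label{p:zero}
Suppose $A$ is reduced, and either $A$ is rigid or $f>C_2(A)$. Then $h(A)=h_{\min}(A)$. For a general $L$, every $A'$ isogenous to $A$ satisfies $\mu_{L/K}(A')=f(h(A')-h(A))$.
\end{proposition}
\begin{proof}
First let $S=\{v\}$. If $A$ is rigid, Proposition \ref{p:bound} gives $m_{L_c}=0$. Otherwise it gives $m_{L_c}<f$. In that case, choose a $\Z_p^2$-extension $L$, unramified outside $v$, containing $L_c$ and $K_p^{(\infty)}$. Then $m_L\leq m_{L_c}<f$ by Lemma \ref{l:rank}, and $f\mid m_L$ by Lemma \ref{l:div}. So $m_L=0$.

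In both cases, Lemma \ref{l:open} shows that $m_{L_c}=0$ for $c$ in a dense open subset of $\cX_{\{v\}}$. Now let $S\ni v$ and $\Sigma$ be arbitrary. That subset contains a character which is admissible for $\Sigma$. So Lemma \ref{l:open}, applied to $S$, shows that a general $L$ is admissible, with $X_L$ torsion and $\mu_{L/K}(A)=0$. The formula for $A'$ is Lemma \ref{l:isog}. As $\mu_{L/K}(A')\geq0$, it implies $h(A)=h_{\min}(A)$.
\end{proof}

Starting from $A$, divide repeatedly by a subgroup killed by $p$ in such a way that the height strictly decreases. After at most $h(A)$ steps we reach a reduced variety $A_\flat$. It remains to check that Proposition \ref{p:zero} applies to any such $A_\flat$.

Since $A$ is ordinary, $A_{p^{h(A)}}$ has only finitely many subgroup schemes over $K\bar\F_q$. Let $f_0(A)$ be the maximum of $C_2$ over the corresponding quotients. In case (i), we get $f>C_2(A_\flat)$.

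The composition factors of $A_p(\bar K)$ are isogeny invariant. In case (ii), therefore, those of $(A_\flat)_p(\bar K)$ and of $(A_\flat^t)_p(\bar K)$ are not repeated, and this remains true over $\bar\F_p$. A submodule of such a module is determined by its composition factors. So $A_\flat$ is rigid. This completes the proof of Theorem A.

\section{Theorems B and C}\label{s:bc}
Let $E$ be an elliptic curve with $j(E)\notin K^p$, and enlarge $\Sigma$ to contain the places ramified in $K'/K$.

\subsection{Twisted powers}\label{su:twist}

\begin{lemma}\label{l:twist}
Let $M$ be a $\Z[G]$-lattice. If $E\otimes M$ is not reduced, there is a $G$-stable lattice $M'$ with $M\subset M'\subset p^{-1}M$ and $h(E\otimes M')<h(E\otimes M)$.
\end{lemma}
\begin{proof}
The map $\theta$ of $E_p$ is non-zero. Otherwise $E$ would have an \'etale subgroup of order $p$ and would be the Frobenius twist of the quotient, so that $j(E)\in K^p$. As $E_p^\pm$ are lines, a subgroup $N$ of $E_p\otimes M/pM$ therefore corresponds to a pair of nested $G$-submodules $P^-\subset P^+\subset M/pM$.

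Let $pM'$ be the preimage of $P^-$ in $M$. The isogeny with kernel $N$ factors as $E\otimes M\to E\otimes M'\to(E\otimes M)/N$, and the second map has multiplicative kernel. Its dual is \'etale, and so does not increase the height. By \eqref{e:dual}, $h((E\otimes M)/N)\geq h(E\otimes M')$.
\end{proof}

\subsection{The proof of Theorem B}\label{su:pfb}
For a complex character $\psi$ of $G$ of degree one, let $\Z[\psi]$ be the ring generated by its values, and put $E_\psi=E\otimes\Z[\psi]$. The $G$-stable lattices in $\Q(\psi)$ are the fractional ideals. They become isomorphic over $\Z_{(p)}$, so the corresponding varieties have the same height. By Lemma \ref{l:twist}, $E_\psi$ is reduced. It is rigid, because $\Z[\psi]\otimes\bar\F_p$ has finitely many ideals. So $\mu_{L/K}(E_\psi)=0$ for a general $L$, by Proposition \ref{p:zero}. In particular, $\mu_{L/K}(E)=0$.

We claim that there is a lattice $M_0\subset\Q[G]$ with $\mu_{L/K}(E\otimes M_0)=0$ for a general $L$. If $G$ is abelian, take the maximal order, which is a product of rings $\Z[\psi]$. If $f>f_0(\Res E)$, then by Lemma \ref{l:twist} the descent of \S\ref{su:pfa} can be carried out, starting from $\Res E$, among the varieties $E\otimes M$; take its last term.

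By Lemma \ref{l:isog}, $M_0$ minimizes $h(E\otimes M)$, and
\begin{equation}\label{e:m0}
\mu_{L'/K'}=f\cdot\big(h(\Res E)-h(E\otimes M_0)\big).
\end{equation}
The height of an abelian variety is its stable height plus $\sum_w\deg w\cdot\bc_w$. The varieties $E\otimes M$ become isomorphic over $K'$, so they have the same stable height. This gives the formula.

If the inertia group $I_w$ has order prime to $p$, then all the $M\otimes\Z_{(p)}$ are isomorphic as $I_w$-modules. Over $K_w^{un}$, the $E\otimes M$ are then related by isogenies of degree prime to $p$, so they have the same $\bc_w$. This proves Theorem B.

\subsection{The proof of Theorem C}\label{su:pfc}
Let $G$ have order $p$ and let $\psi$ be non-trivial, so that $E_\psi=(\Res E)/E$. The norm and the projection define an isogeny $\phi:\Res E\to E\times E_\psi$ with kernel $E_p$. At a place $u$ of $K^{(n)}$, its Kummer image is the kernel of $\coh^1(K^{(n)}_u,E_p)\to\coh^1(K'^{(n)}_{u'},E)$. This contains $E(K_u^{(n)})/p$, with quotient $\coh^1(G_u,E(K'^{(n)}_{u'}))$.

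The conditions $E(K_u^{(n)})/p$ are self-dual. So Lemma \ref{l:euler} shows that $\dim\Sel_\phi(K^{(n)})-\dim\Sel_{\phi^t}(K^{(n)})$ equals the left-hand side of \eqref{e:delta}. For a general $L$ we have $\mu_{L/K}(E\times E_\psi)=0$, and \eqref{e:cassels} gives $\mu_{L'/K'}=\delta$.

\section{Examples}\label{s:ex}

\subsection{Irreducible $p$-torsion}\label{su:ex1}
Suppose $A_p(\bar K)$ is irreducible and $A$ is not the Frobenius twist of an abelian variety over $K$. Then $W^\pm$ are irreducible and $\theta\neq0$. So the only non-zero proper subgroup of $A_p$ is the kernel of Frobenius, and $A$ is reduced and rigid. Hence $\mu_{L/K}=0$ for a general $L$, whatever $q$ and $g$ are.

\subsection{An exceptional $\Z_p$-extension}\label{su:ex2}
We take up an example from \cite[\S5.1]{ttt}. Let $K=\F_2(t)$, let $E$ be the curve $y^2+txy+y=x^3$, and let $K'=K(s)$ with $s^2+s=t^{-3}$. The curve is semistable, with $h(E)=1$ and $j(E)=t^{12}/(t^3+1)\notin K^2$.

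The discriminant of $K'/K$ has degree $4$, so $h(\Res E)=2h(E)+4/2=4$. The quadratic twist $E_\psi$ has the equation $y^2+t^2xy+t^3y=x^3+tx^2+t^3$, with discriminant $t^{12}(t^3+1)$. Its reduction at $t=0$ is bad, so this equation is minimal there, and $h(E_\psi)=2$. By \eqref{e:m0} and Theorem C, for a general $L$,
$$\mu_{L'/K'}=\delta=4-1-2=1.$$
For $L=K_2^{(\infty)}$, the value computed in \cite{ttt} is $\mu_{L'/K'}=2$. Thus \eqref{e:main} fails for $\Res E$ along the constant extension. By Lemma \ref{l:isog}, every variety isogenous to $\Res E$ has positive $\mu$-invariant there.

\end{document}
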